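\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ci}{\tilde{\chi}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\tsize}{\widetilde{\operatorname{size}}}

\title[Sharp Bilinear Rubio de Francia Inequalities]{Sharp Bilinear Rubio de Francia Inequalities for Arbitrary Squares and Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bilinear Fourier multipliers, square functions, variation norms}
\subjclass{42B15, 42B25}

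\begin{document}

\begin{abstract}
We determine the exponents for which the smooth bilinear Rubio de Francia operator
\[
(f,g)\mapsto \Big(\sum_{\omega\in\Omega}\Big|\int_{\R^2}\hat f(\xi)\hat g(\eta)\Phi_\omega(\xi,\eta)e^{2\pi i x(\xi+\eta)}\,d\xi d\eta\Big|^r\Big)^{1/r}
\]
maps $L^p\times L^q$ into $L^s$, $\frac1s=\frac1p+\frac1q>0$, uniformly over all collections $\Omega$ of disjoint squares: this happens if and only if $r>2$ and $p,q>r'$. Thus the restriction $s<r$ in the theorem of Benea and Bernicot can be dropped, while the square function ($r=2$) is unbounded. For finite $p,q$, the same characterization holds for arbitrary rectangles and non-smooth cutoffs. When $2<p,q<\infty$, the largest possible norm of the square function of $N$ squares, or of $N$ rectangles, is comparable to $\sqrt{\log N}$. The same is true for $N$ smooth strips in the local $L^2$ range.
\end{abstract}

\maketitle

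\section{Introduction}
\label{sec:intro}

Littlewood-Paley theory describes the orthogonality in $L^p$ of the Fourier projections $\pi_\theta f:=(\one_\theta\hat f)^\vee$ onto lacunary intervals $\theta$. One half of it remains true when the intervals are only assumed to be disjoint.

\begin{theorem}[Rubio de Francia, \cite{RF}]
\label{thm:RF}
If $2\le p<\infty$, then for every collection $\Theta$ of disjoint intervals
\[
\Big\|\Big(\sum_{\theta\in\Theta}|\pi_\theta f|^2\Big)^{1/2}\Big\|_p\le C_p\|f\|_p .
\]
\end{theorem}

One would like a similar principle for bilinear multipliers
\[
T_m(f,g)(x):=\int_{\R^2}\hat f(\xi)\hat g(\eta)m(\xi,\eta)e^{2\pi i x(\xi+\eta)}\,d\xi d\eta
\]
whose symbols have disjoint supports. Throughout the paper $f$ and $g$ are nonzero Schwartz functions, $s$ is defined by $\frac1s=\frac1p+\frac1q$, and logarithms are in base $2$. Spatial and frequency intervals are bounded and of the form $[a,b)$, and a rectangle is a product $\omega=\omega_1\times\omega_2$ of two of them. A smooth function $\Phi_\omega$ is \emph{adapted} to $\omega$ if it is supported in $\overline\omega$ and
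\[
|\partial_\xi^i\partial_\eta^j\Phi_\omega|\le|\omega_1|^{-i}|\omega_2|^{-j}\qquad\text{for }0\le i,j\le5 .
\]
With a collection $\Omega$ of disjoint rectangles we associate the operators
\[
T_r(f,g):=\Big(\sum_{\omega\in\Omega}|T_{\Phi_\omega}(f,g)|^r\Big)^{1/r},\qquad
T_r^{sharp}(f,g):=\Big(\sum_{\omega\in\Omega}|\pi_{\omega_1}f\cdot\pi_{\omega_2}g|^r\Big)^{1/r}.
\]

We recall what is known about these and related operators.

The first bilinear square functions to be studied were built on strips:
\begin{equation}
\label{def:LP}
LP(f,g)(x):=\Big(\sum_{\theta\in\Theta}\Big|\int_{\R^2}\hat f(\xi)\hat g(\eta)m_\theta(\xi-\eta)e^{2\pi i x(\xi+\eta)}\,d\xi d\eta\Big|^2\Big)^{1/2},
\end{equation}
where $m_\theta$ is a cutoff to $\theta$. For equally spaced intervals of equal length, estimates were obtained by Lacey \cite{Lacey}, Mohanty and Shrivastava \cite{MS}, and Bernicot and Shrivastava \cite{BS} when the cutoffs are smooth, and by Bernicot \cite{B11} when they are not. For $N$ arbitrary intervals and smooth cutoffs, Bernicot \cite{B26} recently proved the bound $C_\epsilon N^\epsilon$ in a neighborhood of the local $L^2$ range, and raised the possibility that no loss is needed.

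Arbitrary squares were introduced by Benea and Bernicot \cite{BB}. They proved that $T_r$ maps $L^p\times L^q$ into $L^s$, uniformly over collections of squares, when
\[
r>2,\qquad r'<p,q\le\infty,\qquad s<r .
\]
They left three questions open: whether $s<r$ is needed, whether $r=2$ is allowed, and whether the cutoffs can be non-smooth. Bernicot and Vitturi answered the last one in the smaller range $r'<p,q<r$, first for dyadic squares \cite{BV1} and then for dyadic rectangles \cite{BV2}. In the same range they also treated arbitrary rectangles with smooth cutoffs. For $r=2$, these results and H\"older's inequality give only bounds of the form $C_\epsilon(\sharp\Omega)^\epsilon$; see \cite{BV1}, and the introduction of \cite{B26}.

We answer the three questions. Fix $p$ and $q$. For $2\le N\le\infty$, let $\mathbf A_r(N)$ be the best constant in the inequality
\[
\|T_r(f,g)\|_s\le \mathbf A_r(N)\,\|f\|_p\|g\|_q
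\]
over all collections of at most $N$ disjoint \emph{squares} and all adapted $\Phi_\omega$. Let $\mathbf B_r(N)$ be the best constant for $T_r^{sharp}$ over all collections of at most $N$ disjoint \emph{rectangles}. For $2\le r\le3$ put
\[
\kappa(r,N):=\min\Big(\log N,\frac1{r-2}\Big)\ge1,\qquad\text{so that }\kappa(2,N)=\log N .
\]

\begin{theorem}
\label{thm:main}
Let $1\le p,q\le\infty$, not both infinite, and let $1\le r<\infty$.
\begin{enumerate}
\item[(i)] $\mathbf A_r(\infty)$ is finite if and only if $r>2$ and $p,q>r'$.
\item[(ii)] If $p,q>2$, then for all $2\le r\le 3$ and $2\le N\le\infty$
\[
\mathbf A_r(N)\sim\kappa(r,N)^{1/2},
\]
with implicit constants depending only on $p$ and $q$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:rect}
Let $1\le p,q<\infty$ and $1\le r<\infty$.
\begin{enumerate}
\item[(i)] $\mathbf B_r(\infty)$ is finite if and only if $r>2$ and $p,q>r'$.
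\item[(ii)] If $p,q>2$, then $\mathbf B_2(N)\sim\sqrt{\log N}$, with implicit constants depending only on $p$ and $q$.
\end{enumerate}
The upper bounds also hold for the smooth operator $T_r$ associated with arbitrary disjoint rectangles.
\end{theorem}

Let us comment on these statements.
\begin{enumerate}
\item[a)] The failure at $r=2$ occurs for one explicit collection, and for all $p,q$ at once. It consists of the dyadic squares of side $2^{-k-5}$ contained in the strip $2^k\le\eta-\xi<2^{k+1}$, for $k=0,1,2,\dots$. The test function is a truncated chirp $e^{\pi i x^2}$.
\item[b)] The rectangles in Theorem \ref{thm:rect} need not be dyadic or separated. The range $p,q>r'$ is the one suggested for squares in \cite{BV1}.
\item[c)] Infinite exponents have to be excluded from Theorem \ref{thm:rect}. By Bernstein's inequality and translation invariance, a bound with $q=\infty$ for a single non-smooth square would make $\pi_{\omega_2}$ bounded in the $L^\infty$ norm.
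\item[d)] The chirp also shows that \eqref{def:LP} is unbounded for the intervals $[\sqrt j,\sqrt{j+1})$, so the loss in \cite{B26} cannot be removed. In the local $L^2$ range we replace $N^\epsilon$ by the optimal factor $\sqrt{\log N}$; see Theorem \ref{thm:strips}.
\end{enumerate}
We do not determine the exact growth in $N$ when $\min(p,q)\le 2$, nor that of $\mathbf B_r(\infty)$ as $r\to2$.

The upper bounds for smooth squares with $p,q>2$, and those for strips, come from the next estimate. Here $\M$ is the uncentered Hardy-Littlewood maximal operator and $\M_2f:=(\M|f|^2)^{1/2}$.

\begin{proposition}
\label{prop:main}
Let $\Omega$ be a finite collection of disjoint squares such that every horizontal line meets at most $N$ of them, where $2\le N<\infty$. Then for $2\le r\le3$ and $0<s<\infty$,
\[
\|T_r(f,g)\|_s\le C_s\,\kappa(r,N)^{1/2}\,\|\M_2f\cdot\M_2g\|_s .
\]
\end{proposition}

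Its proof uses the columns and the energy estimate of \cite{BB}. The difference is that we do not dualize. We divide the coefficients of $f$ and $g$ by local maximal averages and show that the quotients satisfy a Carleson packing condition, which gives all values of $s$ at once. For rectangles we need two other arguments: a pointwise bound by a product of two variational Carleson operators when $r>2$, and a paraproduct decomposition combined with a binary tree of frequency intervals when $r=2$.

Section \ref{sec:model} introduces the tiles and proves the column estimate. Section \ref{sec:energy} contains the energy estimate and the decomposition into columns, from which Proposition \ref{prop:main} is deduced in Section \ref{sec:generic}. Rectangles are treated in Section \ref{sec:rect}, and the examples are built in Section \ref{sec:lower}. The two theorems are assembled in Section \ref{sec:proof}, and Section \ref{sec:strips} gives the application to strips. By monotone convergence, we may take $\Omega$ finite when proving upper bounds.

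\section{The Model Operator and the Columns of Tiles}
\label{sec:model}

For an interval $I$ with center $c_I$ we write
\[
\ci_I(x):=\Big(1+\frac{|x-c_I|^2}{|I|^2}\Big)^{-1},\qquad [f]_I:=\inf_I\M_2f>0 .
\]
We will use the elementary facts
\begin{equation}
\label{eq:elementary}
\int|f|\ci_I\lesssim|I|\inf_I\M f,\qquad \int|f|^2\ci_I\lesssim|I|\,[f]_I^2,\qquad [f]_I\ge[f]_J\ \text{ if }I\subseteq J .
\end{equation}

\begin{definition}
A \emph{tile} is a rectangle $I\times\theta$, where $I$ is a dyadic interval, $\theta$ is an arbitrary interval, and $1\le|I||\theta|<2$.

For $k\in\{2,3\}$, let $\B_k(\theta)$ be the set of complex-valued $\phi\in C^k(\R)$ supported in $\overline\theta$ with $|\phi^{(i)}|\le|\theta|^{-i}$ for $0\le i\le k$. The \emph{sizes} of $h\in L^2(\R)$ on a tile are
\[
\size_{I\times\theta}(h):=\sup_{x\in I,\ \phi\in\B_3(\theta)}|h*\check\phi(x)|,\qquad
\tsize_{I\times\theta}(h):=\sup_{x\in I,\ \phi\in\B_2(\theta)}|h*\check\phi(x)| .
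\]
\end{definition}

In a tile, $|I|$ is the least power of $2$ that is at least $1/|\theta|$, so it is a non-increasing function of $|\theta|$. Two integrations by parts give
\begin{equation}
\label{eq:decay}
|\check\phi(x-y)|\lesssim|I|^{-1}\ci_I(y)\qquad\text{for }x\in I,\ y\in\R,\ \phi\in\B_2(\theta),
\end{equation}
and hence
\begin{equation}
\label{eq:size}
\size_{I\times\theta}(h)\le\tsize_{I\times\theta}(h)\lesssim\inf_I\M h .
\end{equation}

We first separate the variables in $\Phi_\omega$. This is done without enlarging $\omega$, so that disjointness is preserved.

\begin{lemma}
\label{lem:model}
If $\Phi_\omega$ is adapted to a square $\omega$ and $I\times\omega_1$ is a tile, then
\[
|T_{\Phi_\omega}(f,g)(x)|\lesssim\size_{I\times\omega_1}(f)\,\size_{I\times\omega_2}(g)\qquad\text{for }x\in I .
\]
\end{lemma}
\begin{proof}
Fix a smooth function $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0\le v\le1$ set
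\[
K_v(u):=\frac1{24}\big((u-v)_+^4-\vartheta(u)(u-v)^4\big).
\]
These functions are supported in $[0,1]$ and are uniformly bounded in $C^3(\R)$. If $\phi$ is smooth and supported in $[0,1]$, then $\phi^{(5)}$ is orthogonal to the polynomials of degree at most $4$, so Taylor's formula gives $\phi(u)=\int_0^1K_v(u)\phi^{(5)}(v)\,dv$. We apply this in each variable. For $\omega=[a,a+\ell)\times[c,c+\ell)$ it yields
\[
\Phi_\omega(\xi,\eta)=\int_0^1\!\!\int_0^1K_v\Big(\frac{\xi-a}\ell\Big)K_w\Big(\frac{\eta-c}\ell\Big)\,\ell^{10}(\partial_\xi^5\partial_\eta^5\Phi_\omega)(a+\ell v,c+\ell w)\,dvdw .
\]
The first two factors are bounded multiples of elements of $\B_3(\omega_1)$ and $\B_3(\omega_2)$, and the remaining factor has modulus at most $1$.
\end{proof}

The next lemma localizes in space, at the cost of one derivative.

\begin{lemma}
\label{lem:local}
For a dyadic interval $J$, let $\rho_J(y):=1+i(y-c_J)/|J|$ and $f^J:=f/\rho_J$. Then $\|f^J\|_2^2=\int|f|^2\ci_J$, and for every tile $I\times\theta$ with $I\subseteq J$,
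\[
\size_{I\times\theta}(f)\le2\,\tsize_{I\times\theta}(f^J).
\]
\end{lemma}
\begin{proof}
The identity holds because $|\rho_J|^{-2}=\ci_J$. Fix $x\in I$ and $\phi\in\B_3(\theta)$. Since $\rho_J(y)=\rho_J(x)-i(x-y)/|J|$, we have $f*\check\phi(x)=f^J*\check\phi_1(x)$, where
\[
\phi_1:=\rho_J(x)\phi+\frac{\phi'}{2\pi|J|}.
\]
As $|\rho_J(x)|\le\sqrt5/2$ and $|J||\theta|\ge1$, the function $\phi_1/2$ belongs to $\B_2(\theta)$.
\end{proof}

Let now $\Omega$ be a finite collection of disjoint squares. We denote by $\bS$ the set of pairs $P=(I_P,\omega_P)$ with $\omega_P\in\Omega$ for which
\[
P_1:=I_P\times\omega_{P,1}\qquad\text{and}\qquad P_2:=I_P\times\omega_{P,2}
\]
are tiles. The normalized sizes
\[
\alpha_P:=\frac{\size_{P_1}(f)}{[f]_{I_P}},\qquad\beta_P:=\frac{\size_{P_2}(g)}{[g]_{I_P}}
\]
are at most an absolute constant $C_0\ge1$, by \eqref{eq:size}. Lemma \ref{lem:model} bounds $T_r$ by a positive model operator:
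\begin{equation}
\label{eq:model}
T_r(f,g)\lesssim\Big(\sum_{P\in\bS}\alpha_P^r\beta_P^r\,\inf_{I_P}(\M_2f\cdot\M_2g)^r\,\one_{I_P}\Big)^{1/r}.
\end{equation}

\subsection{Local orthogonality and the Column estimate}

The following is a form of the local $L^2$ orthogonality on which \cite{RF} is based.

\begin{proposition}
\label{prop:orth}
Let $(\theta_j)_j$ be a finite or countable family of intervals, repetitions allowed, with $\sum_j\one_{\theta_j}\le B$. For every dyadic interval $J$,
\begin{equation}
\label{eq:orth}
\sum_j\ \sum_{\substack{I\subseteq J\\ I\times\theta_j\text{ tile}}}|I|\,\size_{I\times\theta_j}(g)^2\lesssim B\int|g|^2\ci_J ,
\end{equation}
and consequently
\begin{equation}
\label{eq:orth-norm}
\sum_j\ \sum_{\substack{I\subseteq J\\ I\times\theta_j\text{ tile}}}|I|\,\frac{\size_{I\times\theta_j}(g)^2}{[g]_I^2}\lesssim B\,|J| .
\end{equation}
\end{proposition}
\begin{proof}
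By Lemma \ref{lem:local} and \eqref{eq:size},
\[
\size_{I\times\theta_j}(g)\le2\,\tsize_{I\times\theta_j}(g^J)=2\,\tsize_{I\times\theta_j}(\pi_{\theta_j}g^J)\lesssim\inf_I\M(\pi_{\theta_j}g^J).
\]
For fixed $j$ the intervals $I$ are disjoint. So the left side of \eqref{eq:orth} is at most a constant times
\[
\sum_j\|\M(\pi_{\theta_j}g^J)\|_2^2\lesssim\sum_j\|\pi_{\theta_j}g^J\|_2^2\le B\|g^J\|_2^2 .
\]
Then \eqref{eq:orth-norm} follows from \eqref{eq:elementary}.
\end{proof}

We adjust the columns of \cite{BB} to frequency intervals that need not be dyadic.

\begin{definition}
A \emph{column} with top $t\in\bS$ is a set $\cc\subseteq\bS$ such that, for every $P\in\cc$, we have $I_P\subseteq I_t$ and $\omega_{P,1}$ contains an endpoint of $\omega_{t,1}$.
\end{definition}

The nesting of dyadic intervals is replaced by the following observation:
\begin{equation}
\label{eq:endpoint}
\text{if $\theta'$ meets $\theta=[a,b)$ and $|\theta'|\ge|\theta|$, then $a\in\theta'$ or $b\in\theta'$.}
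\end{equation}

\begin{proposition}
\label{prop:column}
If $\cc$ is a column with top $t$, then $\sum_{P\in\cc}|I_P|\beta_P^2\lesssim|I_t|$.
\end{proposition}
\begin{proof}
Disjoint rectangles that meet a common vertical line have disjoint second sides. Each square occurring in $\cc$ meets one of two fixed vertical lines, so \eqref{eq:orth-norm} applies to the second sides of these squares, with $B=2$ and $J=I_t$.
\end{proof}

\section{Energies and Decomposition into Columns}
\label{sec:energy}

The energy estimate is a weak Bessel inequality. We follow the standard argument (see \cite{Thiele} and \cite{BB}), and give the details because our tiles are not dyadic in frequency.

\begin{proposition}
\label{prop:energy}
Let $J$ be a dyadic interval and $\lambda>0$. Let $I_j\times\theta_j$, $1\le j\le n$, be disjoint tiles with $I_j\subseteq J$ and $\size_{I_j\times\theta_j}(f)>\lambda[f]_J$. Then
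\[
\sum_j|I_j|\lesssim\lambda^{-2}|J| .
\]
\end{proposition}
\begin{proof}
Order the tiles so that $|\theta_j|$ is non-decreasing. By Lemma \ref{lem:local} there are $x_j\in I_j$ and $\phi_j\in\B_2(\theta_j)$ such that $f^J*\check\phi_j(x_j)$ is real and larger than $\lambda[f]_J/2$. Put $h_j(y):=|I_j|\check\phi_j(x_j-y)$. By Cauchy-Schwarz and \eqref{eq:elementary},
\begin{equation}
\label{eq:energy-dual}
\lambda[f]_J\sum_j|I_j|\le2\int f^J\sum_jh_j\lesssim|J|^{1/2}[f]_J\Big\|\sum_jh_j\Big\|_2 .
\end{equation}

Let $k\ge j$. Then $\langle h_j,h_k\rangle=0$ unless $\theta_k$ meets $\theta_j$. Moreover $|I_k|\le|I_j|$, so \eqref{eq:decay} and the semigroup property of the Poisson kernel give
\[
|\langle h_j,h_k\rangle|\lesssim\int\ci_{I_j}\ci_{I_k}\lesssim|I_k|\,\ci_{I_j}(c_{I_k})\lesssim\int_{I_k}\ci_{I_j}.
\]
By \eqref{eq:endpoint}, each $\theta_k$ with $k\ge j$ that meets $\theta_j$ contains one of the two endpoints of $\theta_j$. Since the tiles are disjoint, the corresponding intervals $I_k$ cover each point at most twice. Therefore
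\[
\Big\|\sum_jh_j\Big\|_2^2\le2\sum_j\sum_{k\ge j}|\langle h_j,h_k\rangle|\lesssim\sum_j\int\ci_{I_j}\lesssim\sum_j|I_j| .
\]
Inserting this in \eqref{eq:energy-dual} proves the claim.
\end{proof}

\begin{lemma}
\label{lem:dec}
Let $\Omega$ and $N$ be as in Proposition \ref{prop:main}. For every dyadic interval $J$ and every $\lambda>0$,
\[
\sum_{\substack{P\in\bS\\ I_P\subseteq J,\ \alpha_P>\lambda}}|I_P|\beta_P^2\lesssim\min(N,\lambda^{-2})\,|J| .
\]
\end{lemma}
\begin{proof}
Since $\sum_{\omega\in\Omega}\one_{\omega_2}\le N$, the bound $N|J|$ is a case of \eqref{eq:orth-norm}.

For the other bound, let $\bS'$ be the finite set over which we sum. Select $t\in\bS'$ whose square has the smallest side, and let $\cc_t$ consist of all $P\in\bS'$ with $P_1\cap t_1\ne\emptyset$. For these $P$ we have $|I_P|\le|I_t|$, hence $I_P\subseteq I_t$. Together with \eqref{eq:endpoint}, this shows that $\cc_t$ is a column with top $t$. Remove $\cc_t$ from $\bS'$ and repeat until nothing is left.

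The selected tiles $t_1$ are disjoint by construction, and $\size_{t_1}(f)>\lambda[f]_{I_t}\ge\lambda[f]_J$. By Propositions \ref{prop:column} and \ref{prop:energy},
\[
\sum_t\sum_{P\in\cc_t}|I_P|\beta_P^2\lesssim\sum_t|I_t|\lesssim\lambda^{-2}|J| .\qedhere
\]
\end{proof}

\section{Generic Estimate for the Model Operator}
\label{sec:generic}

\begin{definition}
A family $\gamma=(\gamma_I)$ of nonnegative numbers, indexed by the dyadic intervals, is a \emph{Carleson sequence} if $\sum_{I\subseteq J}\gamma_I|I|\le|J|$ for every dyadic $J$. For a measurable function $W\ge0$ we set
\[
A_\gamma W:=\sum_I\gamma_I\big(\inf_IW\big)\one_I .
\]
\end{definition}

The next lemma is a dyadic form of the Carleson embedding theorem and of the tent space inequalities of \cite{CMS}.

\begin{lemma}
\label{lem:carleson}
There are constants $C_\nu$, bounded for $\nu$ in compact subsets of $(0,\infty)$, such that for all Carleson sequences $\gamma,\gamma^D$ and all $W,W_D\ge0$:
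\begin{itemize}
\item[(a)] $\|A_\gamma W\|_\nu\le C_\nu\|W\|_\nu$ if $0<\nu<\infty$;
\item[(b)] $\big\|\sum_DA_{\gamma^D}W_D\big\|_\nu\le C_\nu\big\|\sum_DW_D\big\|_\nu$ if $1\le\nu<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
If $E$ has finite measure, summing over the maximal dyadic intervals contained in $E$ gives $\sum_{I\subseteq E}\gamma_I|I|\le|E|$. Applied to the level sets of $W$, this yields $\sum_I\gamma_I|I|\inf_IW\le\int W$. Hence for $h\ge0$,
\[
\int A_\gamma W\cdot h\le\sum_I\gamma_I|I|\inf_I(W\cdot\M h)\le\int W\cdot\M h .
\]
Summing in $D$, and using duality and the boundedness of $\M$ on $L^{\nu'}$, we get (b). This contains (a) for $\nu\ge1$.

For $\nu<1$, let $W\in L^\nu$ and $E_k:=\{W>2^k\}$. Then $A_\gamma W\le\sum_k2^{k+1}\sum_{I\subseteq E_k}\gamma_I\one_I$. By subadditivity of the $\nu$-th power and H\"older's inequality on $E_k$,
\[
\int(A_\gamma W)^\nu\le\sum_k2^{(k+1)\nu}\int_{E_k}\Big(\sum_{I\subseteq E_k}\gamma_I\one_I\Big)^\nu\le\sum_k2^{(k+1)\nu}|E_k|\le\frac{2^\nu}{1-2^{-\nu}}\int W^\nu.\qedhere
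\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Write $\kappa=\kappa(r,N)$. Since $\beta_P^r\le C_0\beta_P^2$ and $\alpha_P\le C_0$, Lemma \ref{lem:dec} gives, for every dyadic $J$,
\[
\frac1{|J|}\sum_{I_P\subseteq J}|I_P|\alpha_P^r\beta_P^r
\lesssim\int_0^{C_0}\lambda^{r-1}\min(N,\lambda^{-2})\,d\lambda
\lesssim1+\int_{N^{-1/2}}^1\lambda^{r-3}\,d\lambda\lesssim\kappa ,
\]
uniformly in $2\le r\le3$. So for a large absolute constant $C$, the numbers
\[
\gamma_I:=\frac1{C\kappa}\sum_{P\in\bS:\ I_P=I}\alpha_P^r\beta_P^r
\]
form a Carleson sequence. By \eqref{eq:model}, $T_r(f,g)^r\lesssim\kappa\,A_\gamma\big((\M_2f\cdot\M_2g)^r\big)$. Lemma \ref{lem:carleson}(a), with $\nu=s/r\in[s/3,s/2]$, now gives
\[
\|T_r(f,g)\|_s\le C_s\,\kappa^{1/r}\|\M_2f\cdot\M_2g\|_s ,
\]
and $\kappa^{1/r}\le\kappa^{1/2}$.
\end{proof}

\section{Estimates for Non-smooth Rectangles}
\label{sec:rect}

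In this section $\Omega$ is a finite collection of disjoint rectangles. The variational and maximal Carleson operators are
\[
V_rf(x):=\sup_\Theta\Big(\sum_{\theta\in\Theta}|\pi_\theta f(x)|^r\Big)^{1/r},\qquad V_\infty f(x):=\sup_\theta|\pi_\theta f(x)| ,
\]
where $\Theta$ runs over the finite collections of disjoint intervals. Besides Theorem \ref{thm:RF}, we use three known results.
\begin{itemize}
\item[(A)] The theorem of Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW}: if $r>2$ and $r'<p<\infty$, then $\|V_rf\|_p\lesssim\|f\|_p$.
\item[(B)] If $1<p<\infty$ and $h_j\in L^2\cap L^p$, then $\|(\sum_j|Uh_j|^2)^{1/2}\|_p\lesssim\|(\sum_j|h_j|^2)^{1/2}\|_p$, both for $U=\M$ (Fefferman and Stein \cite{FS}) and for $U=V_\infty$ (the vector-valued Carleson-Hunt theorem, \cite{RRT}, \cite{GMS}).
\item[(C)] The Littlewood-Paley inequality with values in $\ell^2$ (see \cite[Chapters II and IV]{Stein}): if $1<s<\infty$ and $H_{j,k}$ are finitely many Schwartz functions with $\hat H_{j,k}$ supported in $[2^{k-1},2^{k+2}]$, then
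\[
\Big\|\Big(\sum_j\Big|\sum_kH_{j,k}\Big|^2\Big)^{1/2}\Big\|_s\lesssim\Big\|\Big(\sum_{j,k}|H_{j,k}|^2\Big)^{1/2}\Big\|_s .
\]
\end{itemize}

\subsection{A pointwise estimate}

The operator $V_r$ was brought into this problem in \cite{BV1}, where it controls a single column. In fact it controls the whole sum. The device below, which turns an $r$-variation into an increasing function, is familiar from the theory of rough paths \cite[Chapter 5]{FV}.

\begin{proposition}
\label{prop:pointwise}
For $1\le r<\infty$ and every $x\in\R$,
\[
T_r^{sharp}(f,g)(x)\le V_rf(x)\cdot V_rg(x).
\]
\end{proposition}
\begin{proof}
Fix $x$. Let $v(\xi)$ be the supremum of $\sum_{\theta\in\Theta}|\pi_\theta f(x)|^r$ over the finite collections $\Theta$ of disjoint intervals contained in $(-\infty,\xi)$. Then $v$ is non-decreasing and $0\le v\le V_rf(x)^r\le\|\hat f\|_1^r$. Adding the interval $[a,b)$ to a collection contained in $(-\infty,a)$ shows that
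\[
|\pi_{[a,b)}f(x)|^r\le v(b)-v(a).
\]
Define $w$ in the same way from $g$. To $\omega=[a,b)\times[c,d)$ we associate the possibly empty set
\[
\omega^*:=[v(a),v(b))\times[w(c),w(d))\subseteq[0,V_rf(x)^r]\times[0,V_rg(x)^r].
\]
Its area is at least $|\pi_{\omega_1}f(x)\,\pi_{\omega_2}g(x)|^r$. Two disjoint rectangles have disjoint projections on one of the axes, and $v,w$ are non-decreasing, so the sets $\omega^*$ are disjoint. The sum of their areas is therefore at most $V_rf(x)^r\,V_rg(x)^r$.
\end{proof}

\subsection{The square function}

For partial sums at $N$ prescribed frequencies, the square variation can be as large as $\sqrt{\log N}$ in $L^2$, and no larger; this was shown for Fourier series by Lewko and Lewko \cite{LL}. The preceding argument would pay this factor twice, once for $f$ and once for $g$. We keep from \cite{LL} the idea of combining a binary decomposition with the Carleson-Hunt theorem, but we apply it only to the low frequency factor of a paraproduct.

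\begin{proposition}
\label{prop:rect-2}
If $2<p,q<\infty$ and $\sharp\Omega\le N$, where $N\ge2$, then
\[
\|T_2^{sharp}(f,g)\|_s\lesssim\sqrt{\log N}\,\|f\|_p\|g\|_q .
\]
\end{proposition}
\begin{proof}
Note that $1<s<\infty$. Fix a smooth, real, even function $\varphi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\psi:=\varphi-\varphi(2\,\cdot)$. Let $S_k$ and $\Delta_k=S_k-S_{k-1}$ be the multipliers with symbols $\varphi(2^{-k}\cdot)$ and $\psi(2^{-k}\cdot)$. They commute with complex conjugation.

\medskip
\noindent\textbf{Step: Reduction to positive frequencies.}
For $\theta=[a,b)$ define
\[
\chi_\theta^+(\xi):=\one_\theta(\xi)\,\varphi\Big(\frac{3(\xi-a)}{|\theta|}\Big),\qquad\chi_\theta^-:=\one_\theta-\chi_\theta^+,\qquad e_\theta^+:=a,\qquad e_\theta^-:=b .
\]
The function $\chi_\theta^\pm$ is smooth away from $e_\theta^\pm$, and vanishes at distance $\frac23|\theta|$ or more from this point. The functions $f_\theta^\pm:=(\chi_\theta^\pm\hat f)^\vee$ add up to $\pi_\theta f$ and satisfy $|f_\theta^\pm|\lesssim\M(\pi_\theta f)$. We split $g$ likewise. By the triangle inequality we may fix one sign for $f$ and one for $g$. According to the sign chosen for $f$, set
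\[
F_\omega(x):=e^{-2\pi i e^+_{\omega_1}x}f^+_{\omega_1}(x)\qquad\text{or}\qquad F_\omega(x):=\overline{e^{-2\pi i e^-_{\omega_1}x}f^-_{\omega_1}(x)} ,
\]
and define $G_\omega$ in the same way from $g$ and $\omega_2$. Modulation and conjugation do not change absolute values, so we have to estimate $(\sum_\omega|F_\omega G_\omega|^2)^{1/2}$. The gain is that $\hat F_\omega$ and $\hat G_\omega$ are now both supported in $[0,\infty)$. They are also bounded and compactly supported.

\medskip
\noindent\textbf{Step: Paraproduct decomposition.}
Telescoping the products $S_kF_\omega\cdot S_kG_\omega$ gives the uniformly convergent expansion
\[
F_\omega G_\omega=\sum_{k\in\Z}\big(S_kF_\omega\cdot\Delta_kG_\omega+\Delta_kF_\omega\cdot S_{k-1}G_\omega\big).
\]
The $k$-th term is a Schwartz function. Since all frequencies are nonnegative, its Fourier transform is supported in $[2^{k-1},2^{k+2}]$. By (C) and Fatou's lemma, it suffices to estimate in $L^s$ the function
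\[
\Pi:=\Big(\sum_{\omega\in\Omega}\sum_{k\in\Z}|S_kF_\omega|^2|\Delta_kG_\omega|^2\Big)^{1/2}
\]
and the analogous function built from $\Delta_kF_\omega\cdot S_{k-1}G_\omega$. The second is treated like the first, with the roles of $(f,p)$ and $(g,q)$ exchanged, so we consider only $\Pi$.

We have $|\Delta_kG_\omega|=|g*\check\phi_{\omega,k}|$, where
\[
\phi_{\omega,k}(\eta):=\chi^\pm_{\omega_2}(\eta)\,\psi\big(2^{-k}(\eta-e^\pm_{\omega_2})\big).
\]
This function is zero unless $2^{k-1}<\frac23|\omega_2|$, and we keep only such $k$. Let $\theta_{\omega,k}$ be the subinterval of $\omega_2$ whose endpoints are at distance $2^{k-1}$ and $\min(2^{k+1},|\omega_2|)$ from $e^\pm_{\omega_2}$. Then
\begin{equation}
\label{eq:whitney}
2^{k-2}\le|\theta_{\omega,k}|\le2^{k+1},\qquad\sum_k\one_{\theta_{\omega,k}}\le2\cdot\one_{\omega_2},
\end{equation}
and $\phi_{\omega,k}$ is a bounded multiple of an element of $\B_3(\theta_{\omega,k})$. If $I\times\theta_{\omega,k}$ is a tile, then $|I|\sim2^{-k}$, and on $I$ we have
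\begin{equation}
\label{eq:on-I}
|\Delta_kG_\omega|\lesssim\size_{I\times\theta_{\omega,k}}(g),\qquad|S_kF_\omega|\lesssim\inf_I\M F_\omega\lesssim\inf_I\M\M(\pi_{\omega_1}f).
\end{equation}

\medskip
\noindent\textbf{Step: Sorting the rectangles along a binary tree.}
Let $n$ be the least integer with $2^n\ge2N$. Choose points $\xi_0<\xi_1<\dots<\xi_{2^n}$ that include the endpoints of all the sides $\omega_1$, and let
\[
\mathcal D_l:=\big\{[\xi_{j2^l},\xi_{(j+1)2^l}):0\le j<2^{n-l}\big\},\qquad\mathcal D:=\bigcup_{l=0}^n\mathcal D_l .
\]
For $D\in\mathcal D$, let $\Omega_D$ be the set of $\omega\in\Omega$ for which $D$ is the smallest member of $\mathcal D$ containing $\omega_1$. These sets partition $\Omega$.

The sides $\omega_1$ with $\omega\in\Omega_D$ have a common point. Indeed, if $D\in\mathcal D_0$, they all equal $D$. Otherwise each of them meets both children of $D$, and so contains the left endpoint of the right child. It follows that the sides $\omega_2$ with $\omega\in\Omega_D$ are disjoint. By \eqref{eq:whitney}, the intervals $\theta_{\omega,k}$ with $\omega\in\Omega_D$ cover each point at most twice. Hence \eqref{eq:orth-norm} shows that, for a small absolute constant $c>0$ and for each $D$,
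\[
\gamma_I^D:=c\sum_{\substack{\omega\in\Omega_D,\ k\\ I\times\theta_{\omega,k}\text{ tile}}}\frac{\size_{I\times\theta_{\omega,k}}(g)^2}{[g]_I^2}
\]
is a Carleson sequence.

\medskip
\noindent\textbf{Step: Summation.}
For $\omega\in\Omega_D$ we have $|\pi_{\omega_1}f|=|\pi_{\omega_1}\pi_Df|\le V_\infty(\pi_Df)$. Put $W_D:=\big(\M\M V_\infty(\pi_Df)\big)^2$. Since $[g]_I\le\M_2g$ on $I$, the bounds \eqref{eq:on-I} give
\[
\Pi^2\lesssim(\M_2g)^2\sum_{D\in\mathcal D}A_{\gamma^D}W_D .
\]
We apply Lemma \ref{lem:carleson}(b), then (B) three times, and then Theorem \ref{thm:RF} to each $\mathcal D_l$:
\[
\Big\|\sum_{D\in\mathcal D}A_{\gamma^D}W_D\Big\|_{p/2}\lesssim\Big\|\sum_{D\in\mathcal D}W_D\Big\|_{p/2}\lesssim\sum_{l=0}^n\Big\|\sum_{D\in\mathcal D_l}|\pi_Df|^2\Big\|_{p/2}\lesssim(n+1)\|f\|_p^2 .
\]
As $n+1\lesssim\log N$ and $q>2$, H\"older's inequality yields $\|\Pi\|_s\lesssim\sqrt{\log N}\,\|f\|_p\|g\|_q$.
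\end{proof}

\begin{lemma}
\label{lem:smooth}
Propositions \ref{prop:pointwise} and \ref{prop:rect-2} remain true with $T_r$ in place of $T_r^{sharp}$.
\end{lemma}
\begin{proof}
For $\omega=[a,b)\times[c,d)$ and $y\in[0,1)^2$, let $\omega(y):=[a+y_1|\omega_1|,b)\times[c+y_2|\omega_2|,d)\subseteq\omega$. By the fundamental theorem of calculus,
\[
\Phi_\omega=\int_{[0,1)^2}\one_{\omega(y)}\cdot|\omega_1||\omega_2|\,(\partial_\xi\partial_\eta\Phi_\omega)(a+y_1|\omega_1|,c+y_2|\omega_2|)\,dy .
\]
By Minkowski's inequality, $T_r(f,g)$ is pointwise at most the average in $y$ of the functions $T_r^{sharp}(f,g)$ associated with the disjoint collections $\{\omega(y)\}_{\omega\in\Omega}$. Both estimates pass to this average, the second because $s>1$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

The examples work for smooth and non-smooth cutoffs alike. Let $\phi$ be either $\one_{[0,1)}$, or a fixed smooth nonnegative function supported in $[0,1]$, equal to a positive constant on $[\frac14,\frac34]$, and with $|\phi^{(i)}|\le1$ for $0\le i\le10$. For $\theta=[a,b)$ put $\phi_\theta(\xi):=\phi((\xi-a)/|\theta|)$. In this section $T_r$ is formed with the symbols $\phi_{\omega_1}\otimes\phi_{\omega_2}$, so it equals $T_r^{sharp}$ for the first choice of $\phi$.

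We will use the fact that, if $w\ge0$ and a real function $\Psi$ varies by at most $\pi/2$ on the support of $w$, then
\begin{equation}
\label{eq:no-osc}
\Big|\int we^{i\Psi}\Big|\ge\frac1{\sqrt2}\int w .
\end{equation}

For $L\ge1$ let $z:=L^{-2}+i$, and define the Gaussian chirp $f_L$ by
\begin{equation}
\label{eq:chirp}
\hat f_L(\xi)=e^{-\pi z\xi^2},\qquad f_L(x)=z^{-1/2}e^{-\pi x^2/z}.
\end{equation}
We have $1\le|z|\le\sqrt2$ and $\frac12L^{-2}\le\operatorname{Re}(1/z)\le L^{-2}$. In particular $\|f_L\|_p\lesssim L^{1/p}$ for $1\le p\le\infty$.

\begin{proposition}
\label{prop:chirp}
Let $n\ge1$ and $L=2^n$. There is a collection of at most $2^{4n+9}$ disjoint dyadic squares such that, for all $1\le p,q\le\infty$ and $1\le r<\infty$,
\[
\|T_r(f_L,f_L)\|_s\gtrsim\Big(\sum_{k=0}^{n-1}2^{-2k(r-2)}\Big)^{1/r}\|f_L\|_p\|f_L\|_q ,
\]
with an implicit constant independent of $n$ and $r$.
\end{proposition}
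\begin{proof}
For $0\le k<n$, let $\Omega_k$ consist of the dyadic squares of side $2^{-k-5}$ contained in
\[
R_k:=\{(\xi,\eta):0\le\xi<2L,\ 2^k\le\eta-\xi<2^{k+1}\}\subseteq[0,3L]^2 ,
\]
and let $\Omega:=\bigcup_k\Omega_k$. The sets $R_k$ are disjoint, and comparing areas gives
\[
\sharp\Omega\le\sum_{k=0}^{n-1}2L\cdot2^k\cdot2^{2k+10}\le2^{4n+9}.
\]
Completing the square in the phase, we find for $\omega\in\Omega$
\[
|T_{\phi_{\omega_1}\otimes\phi_{\omega_2}}(f_L,f_L)(x)|=\Big|\int_{\R^2}\phi_{\omega_1}(\xi)\phi_{\omega_2}(\eta)e^{-\pi(\xi^2+\eta^2)/L^2}e^{-\pi i((\xi-x)^2+(\eta-x)^2)}\,d\xi d\eta\Big| .
\]
The real Gaussian factor is at least $e^{-18\pi}$ on $\omega$.

Fix $0\le x\le L$ and $0\le k<n$. The square
\[
Q:=[x,x+2^{k-2})\times[x+5\cdot2^{k-2},x+6\cdot2^{k-2})
\]
lies in $R_k$, and contains at least $(2^{2k+3}-1)^2\ge2^{4k}$ squares of $\Omega_k$. On $Q$ we have $|\xi-x|+|\eta-x|\le2^{k+1}$. So on each of these small squares the phase varies by at most $2\pi\cdot2^{k+1}\cdot2^{-k-5}=\pi/8$, and by \eqref{eq:no-osc} the integral above has modulus at least $c\,2^{-2k}$, where $c>0$ depends only on $\phi$. Thus
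\[
T_r(f_L,f_L)(x)\ge c\,\Big(\sum_{k=0}^{n-1}2^{4k}2^{-2kr}\Big)^{1/r}\qquad\text{for }0\le x\le L .
\]
Since $\|f_L\|_p\|f_L\|_q\lesssim L^{1/s}$, the proposition follows.
\end{proof}

The need for a condition on $p$ in terms of $r'$ was observed in \cite{BB}, using squares of equal size. The next example uses squares of many sizes, and covers the endpoint $p=r'$ for smooth cutoffs as well.

\begin{proposition}
\label{prop:necessary}
Let $1<r<\infty$, $1\le p\le r'$ and $1\le q\le\infty$. For every $n\ge1$ there are a finite collection of disjoint dyadic squares and functions $f,g$ such that
\[
\|T_r(f,g)\|_s\gtrsim n^{1/p}\|f\|_p\|g\|_q .
\]
\end{proposition}
\begin{proof}
Fix a nonzero Schwartz function $h$ with $h(0)=0$ and $\hat h$ supported in $[\frac14,\frac34]$. Let
\[
f(x):=e^{-\pi x^2},\qquad g(x):=\sum_{k=1}^n2^{-k/q}h(2^{-k}x)e^{2\pi ikx}.
\]
Since $h(0)=0$, we have $\sum_k|h(2^{-k}x)|\lesssim1$. For finite $q$, H\"older's inequality then gives $|g(x)|^q\lesssim\sum_{k=1}^n2^{-k}|h(2^{-k}x)|$. So $\|g\|_q\lesssim n^{1/q}$ for all $1\le q\le\infty$.

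Consider the squares
\[
[j2^{-k},(j+1)2^{-k})\times[k,k+2^{-k}),\qquad1\le k\le n,\quad0\le j<2^k .
\]
For such a square, the multiplier $\phi_{\omega_2}$ picks out a fixed multiple of the $k$-th term of $g$. By \eqref{eq:no-osc}, $|f*\check\phi_{\omega_1}(x)|\gtrsim2^{-k}$ for $0\le x\le2^{k-2}$. Summing over $j$, we get for these $x$
\[
T_r(f,g)(x)\gtrsim2^{-k/r'}2^{-k/q}|h(2^{-k}x)|\ge2^{-k/s}|h(2^{-k}x)| .
\]
Integration over the disjoint intervals $[2^{k-3},2^{k-2})$ gives $\|T_r(f,g)\|_s^s\gtrsim n\int_{1/8}^{1/4}|h|^s$. The last integral is positive because $h$ is real analytic. Finally, $n^{1/s}=n^{1/p}n^{1/q}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:rect}}
\label{sec:proof}

\subsection*{Step: Necessary conditions and lower bounds}
The examples of Section \ref{sec:lower} apply to both $\mathbf A_r$ and $\mathbf B_r$. If $r\le2$, the sum in Proposition \ref{prop:chirp} is at least $n$, so no uniform bound holds. If $r>2$ and $\min(p,q)\le r'$, the same conclusion follows from Proposition \ref{prop:necessary} and the symmetry between $f$ and $g$. This proves the necessity in part (i) of both theorems.

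Let $2\le r\le3$ and $X:=\min(n,\frac1{r-2})\ge1$. In Proposition \ref{prop:chirp}, each term with $k\le\frac1{r-2}$ is at least $\frac14$, so the sum is at least $X/4$. Also $X^{1/r}\gtrsim X^{1/2}$, because $X^{1/2-1/r}\le X^{1/(4X)}\le2$. For $2^{13}\le N<\infty$ we take the largest $n$ with $2^{4n+9}\le N$, and obtain
\[
\mathbf A_r(N),\ \mathbf B_r(N)\gtrsim\kappa(r,N)^{1/2}.
\]
For smaller $N$ this follows by considering a single square, and for $N=\infty$ by letting $N$ grow. These are the lower bounds in part (ii) of both theorems.

\subsection*{Step: Upper bounds for rectangles}
If $r>2$ and $r'<p,q<\infty$, then Proposition \ref{prop:pointwise}, H\"older's inequality and (A) give
\[
\|T_r^{sharp}(f,g)\|_s\le\|V_rf\|_p\|V_rg\|_q\lesssim\|f\|_p\|g\|_q .
\]
Together with Proposition \ref{prop:rect-2} and Lemma \ref{lem:smooth}, this completes the proof of Theorem \ref{thm:rect}.

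\subsection*{Step: Upper bounds for smooth squares}
The operator $\M_2$ is bounded on $L^p$ for $2<p\le\infty$. So Proposition \ref{prop:main} gives the upper bound in Theorem \ref{thm:main}(ii). Since $T_r$ is non-increasing in $r$, it also gives $\mathbf A_r(\infty)<\infty$ whenever $r,p,q>2$ and $s<\infty$. The case $r'<p,q<\infty$ is contained in Theorem \ref{thm:rect}.

Up to symmetry, there remains the case $q=\infty$, $r'<p\le2$. It lies in the range of \cite{BB}, and it also follows by interpolation. Fix $g$ with $\|g\|_\infty=1$, and consider the linear map $f\mapsto(T_{\Phi_\omega}(f,g))_{\omega\in\Omega}$. We have just seen that it is bounded from $L^{p_0}$ to $L^{p_0}(\ell^{p_0})$ for $2<p_0<\infty$. By Lemma \ref{lem:model} and \eqref{eq:size}, it is bounded from $L^{p_1}$ to $L^{p_1}(\ell^\infty)$ for $1<p_1<\infty$. Complex interpolation gives boundedness from $L^p$ to $L^p(\ell^r)$ when $(\frac1p,\frac1r)$ lies in the open triangle with vertices $(0,0)$, $(\frac12,\frac12)$ and $(1,0)$, that is, when $r'<p<r$. Theorem \ref{thm:main} is proved. \qed

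\section{An application to bilinear square functions for arbitrary strips}
\label{sec:strips}

We return to the operator $LP$ of \eqref{def:LP}. A smooth function $m_\theta$ is called \emph{adapted} to $\theta$ if it is supported in $\overline\theta$ and $|m_\theta^{(i)}|\le|\theta|^{-i}$ for $0\le i\le10$. We write $\lambda\theta$ for the interval with the same center as $\theta$ and length $\lambda|\theta|$.

\begin{theorem}
\label{thm:strips}
Let $2\le N<\infty$.
\begin{enumerate}
\item[(i)] Let $\Theta=\{[\sqrt j,\sqrt{j+1}):1\le j\le N\}$, and let $m_\theta=\phi_\theta$ be the smooth or non-smooth cutoffs of Section \ref{sec:lower}. For all $1\le p,q\le\infty$, the norm of $LP$ from $L^p\times L^q$ to $L^s$ is at least $c\sqrt{\log N}$.
\item[(ii)] Let $2<p,q<\infty$ and $s\le2$. For any collection $\Theta$ of at most $N$ disjoint intervals and any adapted $m_\theta$,
\[
\|LP(f,g)\|_s\lesssim\sqrt{\log N}\,\|f\|_p\|g\|_q .
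\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $f=g=f_L$ from \eqref{eq:chirp}, with $L=\sqrt N$. In the variables $\xi+\eta$ and $\tau=\xi-\eta$, the integral in \eqref{def:LP} factors, and equals
\[
(2z)^{-1/2}e^{-2\pi x^2/z}\int_\R\phi_\theta(\tau)e^{-\pi\tau^2/(2L^2)}e^{-\pi i\tau^2/2}\,d\tau .
\]
The factor in front has modulus $\gtrsim1$ for $|x|\le L$. On $\theta=[\sqrt j,\sqrt{j+1})$ we have $\tau^2\le2L^2$, and the phase varies by $\pi/2$. By \eqref{eq:no-osc}, the integral has modulus $\gtrsim|\theta|\gtrsim j^{-1/2}$. Hence
\[
LP(f_L,f_L)(x)^2\gtrsim\sum_{j=1}^N\frac1j\gtrsim\log N\qquad\text{for }|x|\le L ,
\]
while $\|f_L\|_p\|f_L\|_q\lesssim L^{1/s}$.

(ii) We begin with the usual reduction to separated intervals, as in \cite{B26}. Fix a smooth Whitney partition of unity $(\zeta_l)_l$ on $(0,1)$. Thus $\zeta_l$ is a bounded multiple of a function adapted to an interval $U_l$, where $3U_l\subseteq(0,1)$, $\operatorname{dist}(U_l,\{0,1\})\lesssim|U_l|$ and $\sum_l|U_l|<\infty$. If $m$ is adapted to $[0,1)$, then $|m|\lesssim|U_l|$ on $U_l$, so $m\zeta_l$ is $O(|U_l|)$ times a function adapted to $U_l$. We rescale this decomposition to each $\theta$ and sum in $l$ by the triangle inequality, which applies since $s>1$. We may therefore assume that the intervals $3\theta$ are disjoint.

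Next we cut the strips into squares. Let $\zeta$ be smooth, supported in $[-\frac12,\frac12]$, with $\sum_{j\in\Z}\zeta(u-\frac j2)=1$. Then $m_\theta(\xi-\eta)=\sum_j\Phi_{\theta,j}(\xi,\eta)$, where
\[
\Phi_{\theta,j}(\xi,\eta):=m_\theta(\xi-\eta)\,\zeta\Big(\frac{\xi+\eta}{|\theta|}-\frac j2\Big).
\]
Up to a constant factor, $\Phi_{\theta,j}$ is adapted to the square of side $|\theta|$ centered at $\big(\frac{j|\theta|}4+\frac{c_\theta}2,\frac{j|\theta|}4-\frac{c_\theta}2\big)$. This square lies in the strip $\{\xi-\eta\in3\theta\}$. By the triangle inequality and Fatou's lemma, we may restrict $j$ to a finite subset of one residue class modulo $4$. For fixed $\theta$ the squares then have disjoint second sides. So all the squares are disjoint, and a horizontal line meets at most $N$ of them. Writing $H_{\theta,j}:=T_{\Phi_{\theta,j}}(f,g)$, we get from Proposition \ref{prop:main}
\begin{equation}
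\label{eq:strip-squares}
\Big\|\Big(\sum_{\theta,j}|H_{\theta,j}|^2\Big)^{1/2}\Big\|_s\lesssim\sqrt{\log N}\,\|f\|_p\|g\|_q .
\end{equation}

It remains to sum along each strip. Let $\sigma_{\theta,j}$ be the interval of length $|\theta|$ centered at $j|\theta|/2$. Its closure contains the support of $\hat H_{\theta,j}$, and for fixed $\theta$ the intervals $2\sigma_{\theta,j}$ are disjoint. Choose real functions $\psi_{\theta,j}$, equal to $1$ on $\sigma_{\theta,j}$, that are bounded multiples of elements of $\B_3(2\sigma_{\theta,j})$. For Schwartz functions $h_\theta$,
\begin{equation}
\label{eq:strip-dual}
\Big|\sum_\theta\Big\langle\sum_jH_{\theta,j},h_\theta\Big\rangle\Big|\le\Big\|\Big(\sum_{\theta,j}|H_{\theta,j}|^2\Big)^{1/2}\Big\|_s\Big\|\Big(\sum_{\theta,j}|h_\theta*\check\psi_{\theta,j}|^2\Big)^{1/2}\Big\|_{s'} .
\end{equation}
If $J$ is dyadic with $1\le2|\theta||J|<2$, then \eqref{eq:orth} shows that $\sum_j|h_\theta*\check\psi_{\theta,j}|^2\lesssim|J|^{-1}\int|h_\theta|^2\ci_J$ on $J$. We multiply by a function $w\ge0$, integrate over $J$, and sum over the dyadic intervals $J$ of this length:
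\[
\int\sum_j|h_\theta*\check\psi_{\theta,j}|^2\,w\lesssim\int|h_\theta|^2\sum_J\Big(\frac1{|J|}\int_Jw\Big)\ci_J\lesssim\int|h_\theta|^2\,\M w .
\]
Since $2\le s'<\infty$, the operator $\M$ is bounded on $L^{(s'/2)'}$. Summing in $\theta$ and using duality, we see that the last factor in \eqref{eq:strip-dual} is $\lesssim\|(\sum_\theta|h_\theta|^2)^{1/2}\|_{s'}$. The claim now follows from \eqref{eq:strip-squares} and the duality between $L^s(\ell^2)$ and $L^{s'}(\ell^2)$.
\end{proof}

\begin{remark}
The condition $s\le2$ is used only to sum along the strips. It is conjectured in \cite{B26} that the bound $C_\epsilon N^\epsilon$ holds for all $2\le p,q<\infty$. Part (i) rules out the version of this conjecture without loss, for every such pair of exponents. Our argument does not decide the version with loss when $s>2$.
\end{remark}

\end{document}
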